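\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{df}{Definition}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Sharp Stability Threshold for Periodic Traveling Wave Solutions of the Generalized Korteweg-de Vries Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the periodic traveling waves of the generalized Korteweg-de Vries (gKdV) equation
\[
u_t=u_{xxx}+f(u)_x
\]
according to their nonlinear stability to perturbations of the same period, for an arbitrary nonlinearity $f\in C^2$. The waves with a given minimum and maximum form a curve parametrized by the period. We show that each such curve has a single critical period $T_*\in(0,\infty]$: all shorter waves are orbitally stable and all longer waves are orbitally unstable. The stability estimate of Johnson holds if and only if $T<T_*$. We also determine exactly when $T_*=\infty$. If the curve ends at a solitary wave, this happens if and only if the solitary wave stability index is nonnegative.
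\end{abstract}

\section{Introduction}
We consider the generalized Korteweg-de Vries (gKdV) equation
\begin{equation}
u_t=u_{xxx}+f(u)_x,\label{gkdv}
\end{equation}
where $f\in C^2(\RM)$, and ask which of its periodic traveling waves $u(x+ct)$ are stable to perturbations of the same period. No convexity or growth condition is placed on $f$, and the speed $c$ may have either sign.

For solitary waves $U_c$ with a fixed limit $b$ at infinity the corresponding question has a classical answer \cite{BSS,GSS,PW}. The wave is stable if the index
\begin{equation}
\II=\frac{\partial}{\partial c}\int_{-\infty}^{\infty}(U_c-b)^2\,dx\label{solindex}
\end{equation}
is positive, and unstable if it is negative. For $f(u)=u^{p+1}$ and $b=0$, the index has the sign of $4-p$.

Periodic waves depend on two constants of integration $a$ and $E$ in addition to $c$. Let $T$ be the fundamental period, and let $M=\int_0^Tu\,dx$ and $P=\int_0^Tu^2dx$. We write $X=H^1(\RM/T\mathbb{Z})$ and
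\[
\rho(\phi)=\inf_{\xi\in\RM}\|\phi-u(\cdot+\xi)\|_X,
\]
and we denote Jacobian determinants by braces. Johnson \cite{J} considered waves enclosed by a homoclinic orbit, for equations which are globally well-posed. He proved that if $T_E$, $\{T,M\}_{a,E}$ and $\{T,M,P\}_{a,E,c}$ are all positive, then solutions $\phi$ which start near $u$ obey
\begin{equation}
\rho(\phi(t))\leq C_0\,\rho(\phi(0))\qquad\text{for all }t\geq0.\label{estimate}
\end{equation}
These three quantities are, up to constant factors, minors of the Hessian of the classical action. Bronski, Johnson and Kapitula \cite{BJK}, and then Benzoni-Gavage, Mietka and Rodrigues \cite{BMR1}, relaxed the sign conditions: it suffices that $T_E\neq0$ and that the Hessian be invertible with exactly one negative eigenvalue. In the other direction, $\{T,M,P\}_{a,E,c}<0$ implies spectral instability \cite{BrJ}, and Jin, Liao and Lin \cite{JLL} have shown how to pass from spectral to nonlinear instability.

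These criteria leave open the question of which waves satisfy them. For general $f$ the answers known to us are asymptotic. Under nondegeneracy assumptions, waves of small amplitude are stable \cite{BMR2}, waves of sufficiently large period behave like the limiting solitary wave \cite{BMR2,Gar}, and sufficiently long waves made of two pulses are unstable \cite{Cou}. Away from these limits, the available results concern particular equations and rely on elliptic functions or on numerical computation. See \cite{ABS,BJK} for the KdV equation, \cite{KD,LP} for the modified KdV equation, \cite{NCA} for two explicit families with $f(u)=u^5$, and \cite{BMR1} for further numerical examples.

Our main theorem describes the stable set globally, for every $f$. The idea is to hold the trough $u_-=\min u$ and the crest $u_+=\max u$ fixed. For any $u_-<u_+$ and any $T>0$ there is, up to translation, exactly one periodic traveling wave with these extreme values and fundamental period $T$ (Lemma \ref{lem:param}).

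\begin{thm}\label{main}
Let $f\in C^2(\RM)$ and $u_-<u_+$. Along the family of waves with trough $u_-$ and crest $u_+$, the Jacobian $\{T,M,P\}_{a,E,c}$ is positive for small $T$ and has at most two zeros, each of them simple. Let $T_*=T_*(u_-,u_+)$ be its first zero, with $T_*=\infty$ if there is none, and let $u$ be the wave of period $T$.
\begin{enumerate}
\item[(i)] If $T<T_*$, there are $C_0,\eps_0>0$ such that every solution of \eqref{gkdv} with $\rho(\phi(0))<\eps_0$ is global and satisfies \eqref{estimate}.
\item[(ii)] If $T=T_*$, there is $\kappa>0$ such that for every small $\eps>0$ some solution has $\rho(\phi(0))\leq\eps$ and $\sup_t\rho(\phi(t))\geq\kappa\eps^{2/3}$.
\item[(iii)] If $T>T_*$, there is $\delta>0$ such that for every $\eps>0$ some solution has $\rho(\phi(0))\leq\eps$ and $\sup_t\rho(\phi(t))\geq\delta$.
\end{enumerate}
In particular, \eqref{estimate} holds near $u$ if and only if $T<T_*$.
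\end{thm}

\begin{rem}
No well-posedness is assumed. Solutions are weak solutions in the sense of Definition \ref{df:sol}, which exist for all data in $X$. In (ii) and (iii) the conclusion holds for every solution with the initial data that we construct. As usual, we call $u$ orbitally stable if $\sup_t\rho(\phi(t))\to0$ as $\rho(\phi(0))\to0$. At $T=T_*$ this weaker property can either hold or fail, and it is not determined by the values of $f$ on $[u_-,u_+]$: see Proposition \ref{prop:critical}.
\end{rem}

Our second theorem decides whether the transition takes place. Let $F'=f$, and let $\ZZ$ be the set of points of $[u_-,u_+]$ at which the divided difference $s\mapsto F[u_-,s,u_+]$ attains its minimum. These points are the equilibria lying on the limiting orbit as $T\to\infty$. If $\ZZ$ is a single endpoint, the limit is a solitary wave, and we write $\II$ for its index\footnote{If the solitary wave does not decay exponentially, $\II$ is defined by formula \eqref{Idef}.}.

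\begin{thm}\label{thm:limit}
We have $T_*(u_-,u_+)=\infty$ if and only if either $\ZZ$ contains both $u_-$ and $u_+$, or $\ZZ$ consists of one of these two points alone and $\II\geq0$.
\end{thm}

Thus a solitary wave with nonnegative index forces the stability of all periodic waves with the same range, whatever their period. For $f(u)=|u|^pu$ with $p>1$ and $|u_-|\leq u_+$, we deduce that $T_*=\infty$ exactly when $u_-/u_+\geq r_p$, where $r_p$ has the sign of $p-4$. For $f(u)=-|u|^pu$ all periodic waves are stable.

The paper is organized as follows. Section 2 parametrizes the waves and writes the Hessian of the action as a finite part integral. Section 3 contains the main new step, a proof that the eigenvalues of this Hessian can cross zero in only one direction. Theorem \ref{main} is proved in section 4, and Theorem \ref{thm:limit} in section 5. Section 6 treats power-law nonlinearities and the wave of critical period.

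\section{Periodic Traveling Waves with Prescribed Crest and Trough}

The profile of a traveling wave satisfies
\begin{equation}
u_{xx}+f(u)-cu=a,\qquad u_x^2=R(u),\qquad R(s):=2E+2as+cs^2-2F(s).\label{profile}
\end{equation}
Nonconstant periodic profiles correspond to pairs $u_-<u_+$ of simple zeros of $R$ between which $R$ is positive. Given $u_\pm$ and $c$, the conditions $R(u_\pm)=0$ determine $a$ and $E$, and Newton's interpolation formula gives
\[
R(s)=(s-u_-)(u_+-s)G(s),\qquad G:=g-c,
\]
where
\begin{equation}
g(s):=2F[u_-,s,u_+]=2\iint_{\substack{\tau_1,\tau_2\geq0\\ \tau_1+\tau_2\leq1}}f'\big(\tau_1u_-+\tau_2u_++(1-\tau_1-\tau_2)s\big)\,d\tau_1d\tau_2.\label{gdef}
\end{equation}
The function $g$ is $C^1$ on $[u_-,u_+]$ and $C^3$ in the interior. Set $c_\infty=\min_{[u_-,u_+]}g$ and $G_\infty=g-c_\infty$, so that $\ZZ$ is the zero set of $G_\infty$. For $z\in\ZZ$ we have
\begin{equation}
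G_\infty(s)\leq C|s-z|\ \text{ if }z=u_\pm,\qquad G_\infty(s)\leq C(s-z)^2\ \text{ otherwise}.\label{vanish}
\end{equation}

\begin{lem}\label{lem:param}
A periodic wave with trough $u_-$, crest $u_+$ and speed $c$ exists if and only if $c<c_\infty$, and it is unique up to translation. The map $c\mapsto T$ is an increasing diffeomorphism of $(-\infty,c_\infty)$ onto $(0,\infty)$.
\end{lem}

\begin{proof}
The wave exists exactly when $G>0$ on $[u_-,u_+]$. Its period
\[
T=2\int_{u_-}^{u_+}\big((s-u_-)(u_+-s)(g(s)-c)\big)^{-1/2}ds
\]
has positive derivative in $c$ and tends to zero as $c\to-\infty$. By \eqref{vanish} and monotone convergence, it tends to infinity as $c\to c_\infty$.
\end{proof}

The substitution $u=u_-+(u_+-u_-)\tilde u$ turns \eqref{gkdv} into an equation of the same form. It preserves $c$ and $T$, and multiplies $\{T,M,P\}_{a,E,c}$ and $\II$ by positive constants. Unless stated otherwise we therefore take
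\[
u_-=0,\qquad u_+=1,\qquad w(s):=s(1-s),\qquad R=wG.
\]
We also put $\ell=T/2$ and translate $u$ so that it is even, with $u(0)=0$ and $u(\ell)=1$.

For an integrable function $h$ on $[0,1]$ which is Lipschitz near both endpoints, we define the Hadamard finite part
\begin{equation}
\begin{aligned}
\Lambda(h)&:=\int_0^1\frac{h(s)-h(0)(1-s)-h(1)s}{w(s)^{3/2}}\,ds\\
&\phantom{:}=\lim_{\eps\to0}\left(\int_\eps^{1-\eps}\frac{h\,ds}{w^{3/2}}-\frac{2h(0)+2h(1)}{\sqrt\eps}\right).
\end{aligned}\label{fp}
\end{equation}
The two expressions agree because $2\sqrt{s/(1-s)}$ is a primitive of $sw^{-3/2}$. The functional $\Lambda$ is continuous on $C^1[0,1]$, vanishes on affine functions, and satisfies $\Lambda(w)=\pi$. It is not positive, but it has the comparison property
\begin{equation}
h_1\leq h_2\text{ with equality at }0\text{ and }1\quad\Longrightarrow\quad\Lambda(h_1)\leq\Lambda(h_2),\label{compare}
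\end{equation}
where the last inequality is strict unless $h_1=h_2$ almost everywhere.

\begin{df}
On the space $\Pi_2$ of real polynomials of degree at most two, let
\[
Q(q,r):=\Lambda\big(qrG^{-3/2}\big).
\]
We write $n_+(Q)$ for the number of positive eigenvalues of this symmetric form.
\end{df}

The entries of $Q$ are real versions of the contour integrals used in \cite{BJK}. To relate them to the operator $\LL=-\partial_x^2+c-f'(u)$, let $\mathcal{S}$ be the space of $v\in C^2[0,\ell]$ with $\LL v\in\spn\{1,u\}$. No boundary conditions are imposed. Since $\LL u_x=0$, we have $(v_xu_x-vu_{xx})_x=-u_x\LL v$. Hence each $v\in\mathcal{S}$ determines a polynomial $q_v\in\Pi_2$ such that
\begin{equation}
v_xu_x-vu_{xx}=q_v(u),\qquad \LL v=-q_v'(u).\label{wronskian}
\end{equation}
Note that $q_v=0$ only if $v$ is a multiple of $u_x$.

\begin{lem}\label{lem:hessian}
For $v\in\mathcal{S}$ and $r\in\Pi_2$,
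\begin{equation}
Q(q_v,r)=\left[\frac{r(u)v_x}{u_{xx}}\right]_0^\ell-\int_0^\ell r'(u)v\,dx.\label{green}
\end{equation}
Moreover $\{T,M,P\}_{a,E,c}=4\det Q$, the determinant being taken in the basis $1,s,s^2$.
\end{lem}

\begin{proof}
Write $q=q_v$ and $h=qrG^{-3/2}$. Let $x_0,x_1\in(0,\ell)$ satisfy $u(x_0)=\eps$ and $u(x_1)=1-\eps$. By \eqref{wronskian},
\[
\int_\eps^{1-\eps}\frac{h\,ds}{w^{3/2}}=\int_{x_0}^{x_1}r(u)\left(\frac{v}{u_x}\right)_xdx=\left[\frac{r(u)v}{u_x}\right]_{x_0}^{x_1}-\int_{x_0}^{x_1}r'(u)v\,dx.
\]
We have $u_{xx}(0)=G(0)/2$, so $v(0)=-2q(0)/G(0)$. Also $u_x(x_0)=\sqrt{G(0)\eps}\,(1+\mathcal{O}(\eps))$. Splitting $v=v(0)+(v-v(0))$ gives
\[
\frac{r(u)v}{u_x}(x_0)=-\frac{2h(0)}{\sqrt\eps}+\frac{r(0)v_x(0)}{u_{xx}(0)}+o(1).
\]
In the same way, the value at $x_1$ is $2h(1)/\sqrt\eps+r(1)v_x(\ell)/u_{xx}(\ell)+o(1)$. Thus \eqref{green} follows from \eqref{fp}.

Now vary $(a,E,c)$ in a direction $(\dot a,\dot E,\dot c)$, keeping the minimum of the profile at $x=0$, and let $v$ be the derivative of the profile. Differentiating \eqref{profile} shows that $v\in\mathcal{S}$ and $q_v=\dot E+\dot as+\dot cs^2/2$. Differentiating $u_x(0)=u_x(\ell)=0$ gives $v_x(0)=0$ and $v_x(\ell)=-u_{xx}(\ell)\dot\ell$. By \eqref{green}, the derivative of $\int_0^Tr(u)\,dx$ is therefore $-2Q(q_v,r)$. The quantities $T,M,P$ correspond to $r=1,s,s^2$, and the parameters $a,E,c$ to $q_v=s,1,s^2/2$. So the Jacobian equals $(-2)^3(-\frac12)\det Q$.
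\end{proof}

\section{Spectral Analysis of the Second Variation}

In this section we follow the signature of $Q$ as the period increases with $u_\pm$ fixed. We then transfer the result to $\LL$.

\begin{prop}\label{prop:count}
As a function of $T$, $\det Q$ is positive for small $T$ and has at most two zeros, each of them simple. At each zero the kernel of $Q$ is one-dimensional. For every $T$,
\[
n_+(Q)=1+\#\{\text{zeros of $\det Q$ in }(0,T)\}.
\]
\end{prop}

We count eigenvalues by means of crossing forms, as in \cite{RS}. The derivative
\[
\partial_cQ(q,q)=\tfrac32\Lambda\big(q^2G^{-5/2}\big)
\]
has no fixed sign on $\Pi_2$. The next lemma shows that it is nevertheless positive on the kernel of $Q$, whatever the function $G$.

\begin{lem}\label{lem:cross}
Let $q\neq0$ belong to the kernel of $Q$. Then $q(0)q(1)\neq0$ and $\Lambda(q^2G^{-5/2})>0$.
\end{lem}

\begin{proof}
If $q=s\,l(s)$ with $l$ affine, then
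\[
0=Q(q,(1-s)l)=\int_0^1l^2G^{-3/2}w^{-1/2}ds,
\]
which is impossible. Hence $q(0)\neq0$, and likewise $q(1)\neq0$. Since $\int_0^1qG^{-3/2}w^{-1/2}ds=Q(q,w)=0$, the polynomial $q$ changes sign. It therefore has one or two zeros in $(0,1)$, and they are simple. Let $s_1$ be the smallest one. Let $s_2$ be the other zero in $(0,1)$ if there is one, and let $s_2=1$ otherwise. Then
\[
q(s)=q(0)(1-s/s_1)\,n(s),
\]
where $n$ is affine, $n(0)=1$ and $n(s_2)\geq0$. In particular $n(s)\geq1-s/s_2$ on $[0,s_2]$.

Define
\[
r_0(s)=\frac{q(0)}{G(0)}(1-s)(1-s/s_2),\qquad h_0=q^2\left(\frac{r_0}{q}\right)_+^{5/2},
\]
where the subscript denotes the positive part. In both cases $r_0/q$ is positive on $[0,s_1)$ and nonpositive on $(s_1,1]$. So $h_0$ vanishes on $(s_1,1]$, while on $(0,s_1)$
\[
\frac{h_0(s)}{w(s)^{3/2}}=\frac{h_0(0)\,k(s)}{s^{3/2}(1-s/s_1)^{1/2}},\qquad k(s)=\frac{(1-s)(1-s/s_2)^{5/2}}{n(s)^{1/2}}<1=k(0).
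\]
Since
\[
\int_\eps^{s_1}\frac{ds}{s^{3/2}(1-s/s_1)^{1/2}}=2\sqrt{\frac1\eps-\frac1{s_1}}=\frac{2}{\sqrt\eps}+o(1),
\]
the second formula in \eqref{fp} yields
\[
\Lambda(h_0)=h_0(0)\int_0^{s_1}\frac{k(s)-1}{s^{3/2}(1-s/s_1)^{1/2}}\,ds<0.
\]
The same construction at the other endpoint gives $r_1\in\Pi_2$ with $r_1(0)=0$ and $r_1(1)=q(1)/G(1)$. The quotient $r_1/q$ is positive only to the right of the largest zero of $q$ in $(0,1)$, and $h_1=q^2(r_1/q)_+^{5/2}$ satisfies $\Lambda(h_1)<0$.

For $y>0$ and $K\in\RM$, Young's inequality gives $\frac53Ky\leq y^{5/3}+\frac23K_+^{5/2}$, with equality when $K=y^{2/3}$. Take $y=G^{-3/2}$ and $K=(r_0+r_1)/q$, and multiply by $q^2$. As $r_0/q$ and $r_1/q$ are never both positive, we obtain
\[
\tfrac53\,q(r_0+r_1)G^{-3/2}\leq q^2G^{-5/2}+\tfrac23(h_0+h_1)
\]
away from the zeros of $q$. Equality holds at both endpoints, where $K=1/G$. Hence \eqref{compare} applies, and
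\[
\Lambda\big(q^2G^{-5/2}\big)\geq\tfrac53Q(q,r_0+r_1)-\tfrac23\Lambda(h_0)-\tfrac23\Lambda(h_1).
\]
The first term on the right vanishes and the other two are positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
As $c\to-\infty$ we have $|c|^{3/2}G^{-3/2}\to1$ in $C^1$, so $|c|^{3/2}Q(q,r)\to\Lambda(qr)$. In the basis $1,w,2s-1$ the limiting form has the matrix
\[
\begin{pmatrix}0&\pi&0\\ \pi&\pi/8&0\\ 0&0&-4\pi\end{pmatrix}.
\]
Thus $Q$ has one positive and two negative eigenvalues when $T$ is small.

The form $Q$ depends analytically on $c<c_\infty$. By Lemma \ref{lem:cross}, evaluation at $0$ is injective on its kernel, so a zero eigenvalue is always simple. By the same lemma, such an eigenvalue has a positive derivative in $c$. Hence each zero of $\det Q$ is simple, and $n_+(Q)$ increases by one immediately after it. Since $\dim\Pi_2=3$, this can happen at most twice.
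\end{proof}

Let $\ip{\cdot}{\cdot}$ denote the $L^2(0,T)$ pairing, and set
\[
Y=\{v\in X:\ip{v}{1}=\ip{v}{u}=\ip{v}{u_x}=0\}=Y_e\oplus Y_o,
\]
where $Y_e$ and $Y_o$ are the even and odd parts. They are orthogonal for the form $\ip{\LL v}{v}$. The following lemma is the index formula of \cite{BJK,BMR1}. We give a direct proof, since we need it also when $T_E$ or $\det Q$ vanishes.

\begin{lem}\label{lem:index}
The form $\ip{\LL v}{v}$ is positive definite on $Y_o$. On $Y_e$ its negative index is $n_+(Q)-1$, and $v\mapsto q_v$ maps its null space isomorphically onto the kernel of $Q$.
\end{lem}

\begin{proof}
The function $u_x$ is positive on $(0,\ell)$ and vanishes at the endpoints. It is therefore the Dirichlet ground state of $\LL$ on this interval, with eigenvalue zero. This proves the first claim.

We identify even functions with their restrictions to $(0,\ell)$, and put $B(v)=\int_0^\ell\big(v_x^2+(c-f'(u))v^2\big)dx$. The space $Y_0=\{v\in Y_e:v(0)=v(\ell)=0\}$ has codimension two in $Y_e$. It does not contain $u_x|_{(0,\ell)}$, whose integral is one. So $B$ is positive definite on $Y_0$, and it is coercive there because it is a compact perturbation of the $H^1$ form. Hence $Y_e=Y_0\oplus W$, where the $B$-orthogonal complement $W$ of $Y_0$ has dimension two.

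Orthogonality to $Y_0$ means that $\LL v\in\spn\{1,u\}$ on $(0,\ell)$, so $W\subset\mathcal{S}$. For $v\in W$ the integral in \eqref{green} vanishes, and so does $\int_0^\ell v\LL v\,dx$. By \eqref{wronskian}, $q_v(u)/u_{xx}=-v$ at $0$ and $\ell$. Taking $r=w$ and $r=q_v$ in \eqref{green}, we find
\[
Q(q_v,w)=0,\qquad Q(q_v,q_v)=-\big[vv_x\big]_0^\ell=-B(v).
\]
The map $v\mapsto q_v$ is injective on $W$. It is thus an isomorphism onto the $Q$-orthogonal complement of $w$, and it carries $B$ to $-Q$. Since $Q(w,w)>0$, the lemma follows.
\end{proof}

\section{Orbital Stability and Instability}

We now prove Theorem \ref{main}. The energy, mass and momentum are
\[
\mathcal{E}(\phi)=\int_0^T\Big(\frac12\phi_x^2-F(\phi)\Big)dx,\qquad\mathcal{M}(\phi)=\int_0^T\phi\,dx,\qquad\mathcal{P}(\phi)=\frac12\int_0^T\phi^2dx.
\]
Below, $C$ and $\kappa$ denote positive constants which depend only on $f$ and $u$.

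\begin{df}\label{df:sol}
A solution is a weakly continuous map $\phi:[0,t_0)\to X$ which satisfies \eqref{gkdv} in the sense of distributions, conserves $\mathcal{M}$ and $\mathcal{P}$, obeys $\mathcal{E}(\phi(t))\leq\mathcal{E}(\phi(0))$, and is unbounded in $X$ if $t_0<\infty$.
\end{df}

Every $\phi_0\in X$ is the initial value of a solution. Indeed, the Fourier-Galerkin approximations conserve all three functionals. As long as they are bounded by $\|\phi_0\|_\infty+1$, they are bounded in $X$ and their time derivatives are bounded in $H^{-2}$. By interpolation they are then uniformly H\"older continuous in time with values in $L^\infty$. The bound thus persists for a time depending only on $\|\phi_0\|_X$, and one passes to the limit and iterates. When the Cauchy problem is well-posed in $X$ with its conservation laws, the usual solution is of this type.

Our plan is to extract from \eqref{gkdv} a system of at most two equations of Newton type. We first choose the coordinates. The reduction to a self-adjoint pencil is the one used for Schr\"odinger equations in \cite{G}, with even and odd parts in place of real and imaginary parts.

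For $v\in Y_e$, the odd primitive $\partial_x^{-1}v$ is periodic and orthogonal to $u_x$. On odd functions orthogonal to $u_x$ the operator $\LL$ is positive and invertible. Therefore
\[
b(v,\tilde v)=\ip{\LL^{-1}\partial_x^{-1}v}{\partial_x^{-1}\tilde v}
\]
is a compact, positive definite form on $Y_e$. By Ehrling's lemma, $\ip{\LL v}{v}+Cb(v,v)$ is coercive on $Y_e$ for large $C$. The spectral theorem gives a complete $b$-orthonormal sequence $\psi_j\in Y_e$ and numbers $\nu_1\leq\nu_2\leq\cdots$ such that $\ip{\LL\psi_j}{v}=\nu_jb(\psi_j,v)$ for $v\in Y_e$. By Proposition \ref{prop:count} and Lemmas \ref{lem:hessian} and \ref{lem:index},
\begin{equation}
\nu_1\text{ has the sign of }T_*-T,\qquad\nu_2>0\text{ if }T\leq T_*,\qquad\nu_3>0.\label{signs}
\end{equation}

Let $\Psi_j=\partial_x^{-1}\psi_j$, and let $\Xi_j$ be an even primitive of $-\LL^{-1}\Psi_j$. For $v\in X$ put
\[
\alpha_j(v)=\ip{v}{\Xi_j},\qquad\beta_j(v)=-\ip{v}{\Psi_j}.
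\]
Then $\alpha_j=b(\psi_j,\cdot)$ on $Y_e$, and consequently
\begin{equation}
\LL\psi_j-\nu_j\Xi_j\in\spn\{1,u\}.\label{pencil}
\end{equation}
Let $k\leq2$ be the number of nonpositive $\nu_j$. The form $\ip{\LL v}{v}$ is positive definite, and hence coercive, on the subspace of $Y$ where $\alpha_1,\dots,\alpha_k$ vanish. It follows that, for all $v\in X$ orthogonal to $u_x$,
\begin{equation}
\ip{\LL v}{v}\geq\kappa\|v\|_X^2-C\Big(\ip{v}{1}^2+\ip{v}{u}^2+\sum_{j\leq k}\alpha_j(v)^2\Big).\label{coercive}
\end{equation}

Next we factor out translations, as in \cite{BSS}. Let $\mathcal{U}$ be a sufficiently small $L^\infty$ neighborhood of the orbit of $u$. For $\phi\in\mathcal{U}\cap X$, the implicit function theorem gives a shift $\xi$ such that
\[
v=\phi(\cdot+\xi)-u\quad\text{satisfies}\quad\ip{v}{u_x}=0.
\]
The norms of $v$ in $L^\infty$ and in $X$ are comparable to the distances from $\phi$ to the orbit in these norms. Solutions are continuous in time with values in $L^\infty$, and so is $v$.

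By \eqref{profile}, $u$ is a critical point of $\mathcal{E}_0=\mathcal{E}+c\mathcal{P}+a\mathcal{M}$, and
\begin{equation}
\Delta(v):=\mathcal{E}_0(u+v)-\mathcal{E}_0(u)=\tfrac12\ip{\LL v}{v}+\mathcal{O}\big(\|v\|_\infty\|v\|_{L^2}^2\big).\label{taylor}
\end{equation}
If $\rho(\phi(0))\leq\eps$, then for as long as the solution remains in $\mathcal{U}$ we have
\begin{equation}
\Delta(v)\leq\Delta(v(0))\leq C\eps^2,\qquad|\ip{v}{1}|+\big|\ip{v}{u}+\tfrac12\|v\|_{L^2}^2\big|\leq C\eps.\label{conserved}
\end{equation}
Let $\Sigma_0$ be the set of functions with the same mass and momentum as $u$. For solutions in $\Sigma_0$, the left side of the last inequality vanishes.

\begin{lem}\label{lem:newton}
As long as a solution in $\Sigma_0$ remains in $\mathcal{U}$, we have for $j=1,2$
\[
\dot\alpha_j=\beta_j+\mathcal{O}(\|v\|_X^2),\qquad\dot\beta_j=-\nu_j\alpha_j+\mathcal{O}(\|v\|_X^2).
\]
\end{lem}

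\begin{proof}
For $\chi\in H^2$, the function $(t,\xi)\mapsto\ip{\phi(\cdot+\xi,t)}{\chi}$ is $C^1$ by \eqref{gkdv}. Hence $\xi(t)$ is $C^1$. With $\omega=\dot\xi+c$ and $N(v)=f(u+v)-f(u)-f'(u)v$, equations \eqref{gkdv} and \eqref{profile} give
\begin{equation}
\frac{d}{dt}\ip{v}{\chi}=\ip{\LL v-N(v)-\omega(u+v)}{\chi_x}.\label{weak}
\end{equation}
The choice $\chi=u_x$ yields
\begin{equation}
|\omega|\leq C\big|\ip{\LL v-N(v)}{u_{xx}}\big|\leq C\|v\|_X.\label{omega}
\end{equation}
For $\chi=\Xi_j$, the function $\chi_x=-\LL^{-1}\Psi_j$ is odd and so is orthogonal to $u$. This gives the first equation. For $\chi=-\Psi_j$ we obtain
\begin{equation}
\dot\beta_j=-\ip{v}{\LL\psi_j}+\ip{N(v)+\omega v}{\psi_j}.\label{betadot}
\end{equation}
The second equation now follows from \eqref{pencil}, because $\ip{v}{1}=0$ and $\ip{v}{u}=-\frac12\|v\|_{L^2}^2$.
\end{proof}

Finally we need initial data in $\Sigma_0$. For $\varphi\in Y$ and small $\eps$, set $\bar u=M/T$ and
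\begin{equation}
\phi_\eps=\bar u+\left(1-\frac{\eps^2\|\varphi\|_{L^2}^2}{\|u-\bar u\|_{L^2}^2}\right)^{1/2}(u-\bar u)+\eps\varphi.\label{data}
\end{equation}
Then $\phi_\eps\in\Sigma_0$, and $\phi_\eps-u=\eps\varphi+\mathcal{O}(\eps^2)$ is orthogonal to $u_x$.

\begin{proof}[Proof of Theorem \ref{main}]
The statement about the Jacobian follows from Lemma \ref{lem:hessian} and Proposition \ref{prop:count}.

(i) Here $k=0$ by \eqref{signs}, and we use the energy method of \cite{BSS,GSS,J}. Let $\eps=\rho(\phi(0))$. While the solution is in $\mathcal{U}$, \eqref{coercive}, \eqref{taylor} and \eqref{conserved} give
\[
\|v\|_X^2\leq C\eps^2+C\|v\|_\infty\|v\|_X^2.
\]
If $\mathcal{U}$ is small enough, it follows that $\|v\|_X\leq C\eps$. For small $\eps$ the solution therefore never reaches the boundary of $\mathcal{U}$. It is bounded in $X$, hence global, and it satisfies \eqref{estimate}.

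(ii) Here $\nu_1=0$. Take $\varphi=-\Psi_1/\|\Psi_1\|_{L^2}^2$ in \eqref{data}, so that $\beta_1(0)=\eps$. Let $\delta=\sup_t\rho(\phi(t))$. We may assume that $\delta$ is small, and then the solution is global. Integrating the equations of Lemma \ref{lem:newton} gives
\[
C\delta\geq\alpha_1(t)-\alpha_1(0)\geq\eps t-C\delta^2(t+t^2).
\]
At $t=\delta^{-1/2}$ this yields $\eps\leq C\delta^{3/2}$. Since $\rho(\phi_\eps)\leq C\eps$, the claim follows.

(iii) Here $\nu_1=-\mu^2$ with $\mu>0$. Take $\varphi=\psi_1$ in \eqref{data}, so that $\Delta(v(0))=\frac12\nu_1\eps^2+\mathcal{O}(\eps^3)<0$. Suppose that $\rho(\phi(t))\leq\delta$ for all $t$, where $\delta$ is small. Let $z=(\alpha_j,\beta_j)_{j\leq k}$. Since $\Delta(v)<0$, \eqref{coercive} and \eqref{taylor} imply $\|v\|_X\leq C|z|$. Lemma \ref{lem:newton} then reads
\[
\dot z=Az+\mathcal{O}(|z|^2),\qquad z(0)=\eps e_1+\mathcal{O}(\eps^2),
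\]
where $e_1$ is the direction of $\alpha_1$ and the constant matrix $A$ satisfies $\|e^{tA}\|\leq Ce^{\mu t}$. By Duhamel's formula and continuity there are $C_1,\eta>0$, independent of $\eps$ and $\delta$, such that
\[
|z(t)-\eps e^{tA}e_1|\leq C_1\eps^2e^{2\mu t}\qquad\text{as long as }\eps e^{\mu t}\leq\eta.
\]
We may take $\eta\leq1/(4C_1)$. The first component of $e^{tA}e_1$ is $\cosh\mu t$, so $\alpha_1\geq\eta/4$ when $\eps e^{\mu t}=\eta$. This contradicts $|\alpha_1|\leq C\delta$ if $\delta$ is a sufficiently small constant.
\end{proof}

\section{Comparison with the Homoclinic Solution}

In this section we prove Theorem \ref{thm:limit}. We begin with a sufficient condition for stability in terms of the moments
\[
m_j=\Lambda\big(s^j(1-s)^{4-j}G^{-3/2}\big),\qquad0\leq j\leq4.
\]

\begin{lem}\label{lem:moments}
If $m_0\leq0$ and $m_4\leq0$, then $T<T_*$. Moreover, $m_0<0$ if $G(s)\geq G(0)(1-s)$ on $[0,1]$, and $m_4<0$ if $G(s)\geq G(1)s$ on $[0,1]$.
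\end{lem}

\begin{proof}
In the basis $(1-s)^2,w,s^2$ the matrix of $Q$ is $(m_{i+j})_{0\leq i,j\leq2}$. If $Q(q,w)=0$, eliminating the coefficient of $w$ gives
\begin{equation}
\begin{aligned}
-m_2Q(q,q)={}&(m_1^2-m_0m_2)\,q(0)^2+2(m_1m_3-m_2^2)\,q(0)q(1)\\
&+(m_3^2-m_2m_4)\,q(1)^2.
\end{aligned}\label{schur}
\end{equation}
The moments $m_1,m_2,m_3$ are convergent integrals of positive functions. By the Cauchy-Schwarz inequality,
\begin{equation}
0<m_1m_3-m_2^2<m_1m_3.\label{cs}
\end{equation}
Hence \eqref{schur} is positive definite when $m_0,m_4\leq0$. Then $Q$ is nondegenerate with $n_+(Q)=1$, and $T<T_*$ by Proposition \ref{prop:count}.

If $G\geq G(0)(1-s)$, then $(1-s)^4G^{-3/2}<G(0)^{-3/2}(1-s)$ on $(0,1)$, with equality at the endpoints. So $m_0<0$ by \eqref{compare}. The claim for $m_4$ is symmetric.
\end{proof}

Suppose now that $\ZZ=\{0\}$; the case $\ZZ=\{1\}$ reduces to this one by $u\mapsto1-u$. We define
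\begin{equation}
\II=-\int_0^1\frac{s^4G_\infty(s)^{-3/2}-s\,G_\infty(1)^{-3/2}}{w(s)^{3/2}}\,ds\in[-\infty,\infty).\label{Idef}
\end{equation}
This agrees with \eqref{solindex} whenever the solitary wave decays exponentially, that is, whenever $G_\infty'(0)>0$. To see this, write $wG_\infty=s^2D(s)$. The solitary waves with limit $0$ and speed $c$ near $c_\infty$ satisfy $U_x^2=U^2(D(U)+c-c_\infty)$, so
\[
\int_{-\infty}^\infty U_c^2\,dx=2\int_0^{\max U_c}\frac{s\,ds}{\sqrt{D(s)+c-c_\infty}}.
\]
We differentiate, using $D$ as the variable of integration near its simple zero $s=1$. The derivative at $c_\infty$ is the finite part of $-\int_0^1sD^{-3/2}ds$, which is \eqref{Idef}.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
If $0\in\ZZ$, then $G\geq G(0)$, so $m_0<0$ for every $c<c_\infty$. Likewise $1\in\ZZ$ implies $m_4<0$. By Lemma \ref{lem:moments}, $T_*=\infty$ when $\ZZ$ contains both endpoints.

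Suppose next that $\ZZ=\{0\}$ and $\II\geq0$. Put $\lambda=c_\infty-c>0$. Then $G^{-3/2}=\Theta(G_\infty^{-3/2})$ on $(0,1]$, where
\[
\Theta(y)=y(1+\lambda y^{2/3})^{-3/2},\qquad\Theta'(y)=(1+\lambda y^{2/3})^{-5/2}.
\]
The function $\Theta$ is increasing and strictly concave, and $\Theta(0)=0$. Its tangent line at $G_\infty(1)^{-3/2}$ thus provides $A_0,A_1>0$ with
\[
G^{-3/2}\leq A_0+A_1G_\infty^{-3/2},
\]
and equality holds at $s=1$. Inserting this in the first formula of \eqref{fp}, we get
\[
m_4\leq A_0\Lambda(s^4)-A_1\II<0,
\]
because $\Lambda(s^4)<\Lambda(s)=0$. Again $T_*=\infty$.

Conversely, suppose that $T_*=\infty$ and that $\ZZ$ does not contain both endpoints. By symmetry we may assume $1\notin\ZZ$. Since $n_+(Q)=1$, the form $Q$ is never positive definite on the plane of polynomials vanishing at $0$. So there are speeds $c_n\to c_\infty$ and affine functions $l_n\to l\neq0$ such that, with $G_n=g-c_n$,
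\[
\int_0^1\frac{s^2l_n(s)^2G_n(s)^{-3/2}-s\,l_n(1)^2G_n(1)^{-3/2}}{w(s)^{3/2}}\,ds\leq0.
\]
As $G_\infty(1)>0$, the integrands are bounded below by $-Cw^{-1/2}$, uniformly in $n$. By Fatou's lemma the same inequality holds with $l$ and $G_\infty$. In particular, $s^2l^2(wG_\infty)^{-3/2}$ is locally integrable on $[0,1)$. Since $l$ vanishes at most to first order, \eqref{vanish} excludes interior zeros of $G_\infty$. Hence $\ZZ=\{0\}$, and now \eqref{vanish} forces $l(0)=0$. The limiting inequality then says that $\II\geq0$.
\end{proof}

\begin{corr}\label{cor:convex}
Let $I$ be an open interval, and consider waves whose range has compact closure in $I$.
\begin{enumerate}
\item[(a)] If $f'$ is concave on $I$, then every periodic wave satisfies \eqref{estimate}.
\item[(b)] If $f'$ is strictly monotone on $I$, then a periodic wave satisfies \eqref{estimate} if and only if $\{T,M,P\}_{a,E,c}>0$. All periodic waves are orbitally stable if and only if all solitary waves have $\II\geq0$.
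\end{enumerate}
\end{corr}

\begin{proof}
In case (a), $G$ is positive and concave by \eqref{gdef}, so Lemma \ref{lem:moments} applies. In case (b), $g$ is strictly monotone, so $\ZZ$ is a single endpoint and one of $m_0,m_4$ is always negative. Thus $Q$ always has a negative eigenvalue, and by Proposition \ref{prop:count} the Jacobian has no second zero. Finally, a solitary wave with extreme values $u_\pm$ has $G\geq0$ with a zero at an endpoint, so its speed is $c_\infty$. The last claim therefore follows from Theorems \ref{main} and \ref{thm:limit}.
\end{proof}

\section{Power-Law Nonlinearities}

By Corollary \ref{cor:convex}(a), all periodic waves of the KdV equation are stable, and so are all periodic waves of the defocusing equations $f(u)=-|u|^pu$ with $p>1$. We turn to the focusing equations. By the symmetry $u\mapsto-u$, it is enough to consider $|u_-|\leq u_+$.

\begin{thm}\label{thm:power}
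Let $f(u)=|u|^pu$ with $p>1$. There is a number $r_p\in(-1,1)$ such that, for $u_-<u_+$ with $|u_-|\leq u_+$,
\[
T_*(u_-,u_+)=\infty\quad\text{if and only if}\quad u_-/u_+\geq r_p.
\]
We have $r_p<0$ for $p<4$, $r_4=0$, and $r_p>0$ for $p>4$. For the modified KdV equation, $r_2=-1/3$.
\end{thm}

\begin{proof}
Let $\theta=-u_-/(u_+-u_-)\leq\frac12$. The ratio $u_-/u_+=\theta/(\theta-1)$ is a decreasing function of $\theta$. After normalizing the range to $[0,1]$ we have $f'(s)=|s-\theta|^p$, up to a positive factor which affects neither $\ZZ$ nor the sign of $\II$. For $\theta=\frac12$ the function $g$ is strictly convex and symmetric about $\frac12$. Hence $g(\frac12)<\min(g(0),g(1))$, and so $T_*<\infty$, for all $\theta$ near $\frac12$.

Let $\theta<\frac12$ and $\Phi(s)=2F[0,0,s]$. The recursion for divided differences gives
\[
g(s)-g(0)=\frac{s(\Phi(1)-\Phi(s))}{1-s},\qquad\Phi'(s)=\frac{2}{s^3}\int_0^sy(s-y)f''(y)\,dy.
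\]
Since $f''$ is increasing and odd about $\theta$, we have $g(1)-g(0)=\Phi'(1)>0$. Define
\begin{equation}
d_\theta(s)=\int_s^1\frac{\Phi'(y)}{\Phi'(1)}\,dy,\qquad j(\theta)=\int_0^1s\left((d_\theta)_+^{-3/2}-w^{-3/2}\right)ds\in(-\infty,\infty].\label{jdef}
\end{equation}
If $d_\theta>0$ on $(0,1)$, then $\ZZ=\{0\}$ and $\II=-\Phi'(1)^{-3/2}j(\theta)$. Otherwise $j(\theta)=\infty$, and $\ZZ$ contains an interior point but not $1$. By Theorem \ref{thm:limit}, $T_*=\infty$ if and only if $j(\theta)\leq0$.

We claim that $d_\theta(s)$ is strictly decreasing in $\theta$ for $0<s<1$. The function $f'''(y)=p(p-1)|y-\theta|^{p-2}$ is integrable, and
\[
\frac{\partial}{\partial\theta}\frac{\Phi'(s)}{\Phi'(1)}=-\frac{2H(s)}{s^3\Phi'(1)},\qquad H(s)=\int_0^sy(s-y)\big(f'''-\gamma f''\big)(y)\,dy,
\]
where $\gamma>0$ is the constant for which $H(1)=0$. Now $H(0)=H'(0)=0$, and $H''(s)$ has the sign of the decreasing function $p-1-\gamma(s-\theta)$. Since $H(1)=0$, this sign must change in $(0,1)$. Thus $H$ is strictly convex and then strictly concave. So $H>0$ on $(0,1)$, which proves the claim.

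It follows that $j$ is nondecreasing, strictly increasing where it is finite, and left-continuous by monotone convergence. We have $d_0=(1-s^p)/p$, and $d_\theta\to d_0$ in $C^1$ as $\theta\to0$. So $j$ is finite near $0$, and it is continuous there by dominated convergence. As $\theta\to-\infty$, $d_\theta$ increases to $1-s>w$, so $j$ becomes negative. Therefore $\{j\leq0\}=(-\infty,\theta_p]$ for some $\theta_p<\frac12$, and we set $r_p=\theta_p/(\theta_p-1)$.

For $\theta=0$, scaling gives $\int U_c^2\,dx=Cc^{2/p-1/2}$. Hence $j(0)$ has the sign of $p-4$, and $\theta_p$ has the sign of $4-p$. Finally, for $p=2$ and $\theta=\frac14$ we find $\Phi'(s)/\Phi'(1)=2s-1$. Then $d_\theta=w$ and $j=0$, so $\theta_2=\frac14$ and $r_2=-\frac13$.
\end{proof}

\begin{rem}
For $p=4$, Theorem \ref{thm:power} agrees with the spectral results, partly numerical, obtained in \cite{NCA} for the two families with $a=0$. It rules out the orbital instability of long positive waves which is quoted there from earlier work.
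\end{rem}

\begin{rem}
When $p$ is an odd integer, the sign-changing waves of $f(u)=u^{p+1}$ are covered by Corollary \ref{cor:convex}(b). They can be unstable even for $p<4$. Take $f(u)=u^4$, $u_-=-1$ and $u_+=2$. With $\tau=1-s$, formula \eqref{jdef} gives $d=\tau(1-h)$, where $h=(12\tau-9\tau^2)/7\in[0,\frac47]$, and
\[
\frac j4=-1+\frac14\int_0^1(1-\tau)\tau^{-3/2}\big((1-h)^{-3/2}-1\big)\,d\tau.
\]
Against the weight $\frac14(1-\tau)\tau^{-3/2}$, the integral of $\tau^n$ is $1/(4n^2-1)$. So the integrals of $h,h^2,h^3,h^4$ exceed $0.485$, $0.096$, $0.035$, $0.015$ respectively. The binomial series then gives
\[
\tfrac14 j>-1+\tfrac32(0.485)+\tfrac{15}{8}(0.096)+\tfrac{35}{16}(0.035)+\tfrac{315}{128}(0.015)>0.
\]
Hence $\II<0$ and $T_*(-1,2)<\infty$.
\end{rem}

We finish by using the modified KdV equation to show that part (ii) of Theorem \ref{main} cannot be completed by a general statement of either orbital stability or orbital instability.

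\begin{prop}\label{prop:critical}
For $\sigma=\pm1$ let $f(s)=s^3+\sigma\sgn(s)(|s|-1)_+^{9/4}$, and let $u_\pm=\pm1$. The period $T_*$ is finite, and the wave $u$ of this period does not depend on $\sigma$. It is orbitally stable for $\sigma=-1$ and orbitally unstable for $\sigma=1$.
\end{prop}

\begin{proof}
Both nonlinearities are $C^2$ and equal $s^3$ on $[-1,1]$, so the first statement follows from Theorem \ref{thm:power}.

We first describe $\psi=\psi_1$. In the normalized variable, $G$ is symmetric about $\frac12$, so $m_j=m_{4-j}$. The form \eqref{schur} is positive semidefinite and singular, with equal diagonal coefficients. By \eqref{cs}, the null vector $q_\psi$ satisfies $q_\psi(0)=-q_\psi(1)\neq0$. The kernel of $Q$ is a line invariant under $s\mapsto1-s$, so $q_\psi$ is a multiple of $2s-1$. By \eqref{wronskian}, $\LL\psi$ is constant and $\psi(0)=\psi(\ell)\neq0$. We take $\psi(0)>0$ and return to the variable in which $u_\pm=\pm1$. Since $u(\cdot+\ell)=-u$, the function $\psi(\cdot+\ell)$ lies in the same null space as $\psi$, and so equals $\psi$. Hence $\int_0^Tu\psi^3dx=0$.

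Consider a solution with $\rho(\phi(0))\leq\eps$ while it remains in $\mathcal{U}$. By \eqref{taylor} and \eqref{conserved}, $\|v\|_X\leq C(\eps+\|v\|_\infty)$ is small. Write $v=\alpha\psi+y$ with $\alpha=\alpha_1(v)$, so that $\alpha_1(y)=0$. We have the exact formula
\[
\Delta(v)=\tfrac12\ip{\LL v}{v}-\int_0^T\Big(uv^3+\frac{v^4}{4}\Big)dx-\frac{4\sigma}{13}J,\qquad J=\int_0^T(|u+v|-1)_+^{13/4}dx.
\]
Here $|\int uv^3dx|\leq C\|v\|_X^2\|y\|_X$, and $\ip{\LL v}{v}-\ip{\LL y}{y}$ is a constant multiple of $\alpha\ip{v}{1}$. Applying \eqref{coercive} to $y$, we obtain
\begin{equation}
\Delta(v)\geq\kappa\|y\|_X^2-C\|v\|_X^4-\frac{4\sigma}{13}J-C\eps,\label{degenerate}
\end{equation}
where the last term is absent on $\Sigma_0$. The extrema of $u$ are nondegenerate, so the set $\{|u|\geq1-\tau\}$ has measure comparable to $\sqrt\tau$ for small $\tau$. As $\psi$ is positive at both extrema, there is $\eta>0$ such that
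\begin{equation}
J\leq C\|v\|_X^{15/4},\qquad J\geq\kappa|\alpha|^{15/4}\ \text{ if }\|y\|_X\leq\eta|\alpha|.\label{Jbounds}
\end{equation}

Let $\sigma=-1$. Whether or not $\|y\|_X\leq\eta|\alpha|$, the bounds \eqref{conserved}, \eqref{degenerate} and \eqref{Jbounds} give $\|v\|_X^{15/4}\leq C\eps$. So the solution remains in $\mathcal{U}$, and $u$ is orbitally stable.

Let $\sigma=1$, and take $\varphi=\psi$ in \eqref{data}. Then $\Delta(v(0))\leq C\eps^4-\kappa\eps^{15/4}<0$. Suppose that $\rho(\phi(t))\leq\delta$ for all $t$, where $\delta$ is a small constant. By \eqref{degenerate} and \eqref{Jbounds},
\[
|\Delta(v(0))|+\|y\|_X^2\leq C|\alpha|^{15/4}.
\]
Thus $\alpha$, which is initially positive, stays above a positive constant, and $\|y\|_X\leq C\alpha^{15/8}$. Since $\LL\psi$ is constant, the first term in \eqref{betadot} vanishes and \eqref{omega} gives $|\omega|\leq C\alpha^{15/8}$. Using $\int u\psi^3dx=0$ once more, we find
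\[
\dot\beta_1=\int_0^T\sgn(u+v)(|u+v|-1)_+^{9/4}\psi\,dx+\mathcal{O}(\alpha^{23/8}).
\]
The integrand vanishes except near the crest, because $v>0$ near the trough. The crest contributes at least $\kappa\alpha^{11/4}$. As $\frac{11}{4}<\frac{23}{8}$, the derivative $\dot\beta_1$ stays above a positive constant. This contradicts $|\beta_1|\leq C\delta$.
\end{proof}

\section{Concluding Remarks}

In the coordinates $(u_-,u_+,T)$, the periodic waves of \eqref{gkdv} which satisfy \eqref{estimate} fill the region below the graph of one function $T_*$. This function is infinite or finite according to a test on the limiting orbit alone. Both facts hold for every $C^2$ nonlinearity, because the inequalities behind them use only the dependence of $G^{-3/2}=(g-c)^{-3/2}$ on $c$.

Several questions remain. For the pure power laws we have not decided whether the wave of period $T_*$ is orbitally stable in the weaker sense, although we know that it violates \eqref{estimate}. For $f(u)=u^{p+1}$ with $p$ odd, the finiteness of $T_*$ for sign-changing waves is reduced to the sign of the integral \eqref{Idef}, but we have not counted the sign changes of this integral. Finally, our stability results concern perturbations of the same period only. On a multiple of the period the wave is no longer a constrained minimizer of the energy, and the method of section 4 does not apply.

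\end{document}
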